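\documentclass[aps,pre,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{A Farey staircase of collective states in a population competing for a limited resource}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study analytically the Binary-Agent-Resource (B-A-R) model, in which $N$ agents with memory $m$ and two strategies each compete for $L$ units of a resource. The highest success rate is known to form plateaux at simple fractions. For general $m$, only $m$ of the intermediate plateaux have been explained. We prove that in every stationary state of a large finite population, the frequencies of the $(m+1)$-bit outcome strings are either uniform or proportional to $\max(r-k,0)$, where $k$ counts the zeros in the string and $r$ is a single parameter. This gives one formula for all the plateaux. When the agents start with widely spread preferences between their strategies, we solve the dynamics for every $m$. The outcomes become periodic, and $r$ locks onto Farey fractions between explicit critical resource levels. The number of plateaux is asymptotic to $(3/\pi^2)\binom{2m}{m}$. When the agents start without preferences, these plateaux bound the stationary success rates from above, and the transition points can depend on the initial history even in an infinite population.
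\end{abstract}

\maketitle

\section{Introduction}

A population competing for a limited resource may respond in sudden steps to a gradual change in supply. Agent-based models allow such collective responses to be traced to individual decisions. The standard examples are Arthur's El Farol problem \cite{Arthur} and the Minority Game (MG) of Challet and Zhang \cite{CZ}. The Binary-Agent-Resource (B-A-R) model \cite{cutoff} extends the MG to an arbitrary resource level.

Chan, Lo, Hui and Johnson \cite{Chan05,Chan04} found that the highest success rate $w_{\max}$ in this model passes through a sequence of fractional plateaux. They classified the states by the largest number $\zeta_{\max}$ of zeros in a recurring history. For $\zeta_{\max}=1$ they derived the transition points and the values
\begin{equation}
w_{\max}=\frac{m+n}{m+n+1},\qquad 2\le n\le m+1. \label{old}
\end{equation}
The higher states, such as $12/17$ and $17/23$ at $m=3$, were left without a general theory. They also observed that $w_{\max}$ equals the frequency of the outcome 1, and that histories with equally many zeros have identical statistics.

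Several related approaches are relevant. Jefferies, Hart and Johnson \cite{JHJ} described the crowded MG by Eulerian trails in the history space. Wong, Lim and Gao \cite{WLG} studied the MG with random initial preferences, an initial condition that we borrow. Challet, Marsili and Ottino \cite{CMO} treated a tunable resource level by the replica method, for linear payoffs and random histories.

Here we prove both observations of Chan {\em et al.} and extend Eq.~(\ref{old}) to all stationary states. For widely spread initial preferences we also determine which state the system reaches, at every noncritical resource level. Our comparisons of path counts adapt the least-action argument for rotor-router walks \cite{rotor,FL}.

\section{Model}

In each turn, each of $N$ agents either accesses the resource (action $+1$) or abstains (action $-1$). If at most $L$ agents access it, they win and the outcome is 1. Otherwise the abstainers win and the outcome is 0. Writing $\hat g$ for the average action, the outcome is 1 exactly when
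\[
\hat g\le\lambda\equiv 2L/N-1 .
\]
We take $0\le\lambda\le1$.

A history $\mu$ lists the last $m$ outcomes, oldest first. The $P=2^m$ histories are the nodes of the history space. Its arrows are the $(m+1)$-bit strings: $\mu0$ and $\mu1$ leave $\mu$, while $0\mu$ and $1\mu$ enter it. Let $\zeta(u)$ be the number of zeros in a string $u$. Let $n(u)$ count the uses of the arrow $u$ so far, and put $x_\mu=n(\mu1)-n(\mu0)$.

Each agent holds two independent, uniformly random strategies $a,a'\in\{\pm1\}^P$. A strategy gains one virtual point (VP) whenever it recommends the winning action. The agent follows the strategy with more VPs and tosses a coin at a tie. With $\xi=(a-a')/2$, the lead of $a$ over $a'$ is $\beta+\xi\cdot x$, where $\beta$ is the initial lead. Except at ties, the action at $\mu$ is therefore
\[
\tfrac12(a_\mu+a'_\mu)+\xi_\mu\sgn(\beta+\xi\cdot x).
\]
The $\xi_\mu$ are independent and equal $-1,0,1$ with probabilities $\frac14,\frac12,\frac14$. We take the initial leads to be independent centred Gaussians of standard deviation $\sigma$. The setting of Refs.~\cite{Chan05,Chan04} is $\sigma=0$.

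With $\sgn0=0$, the expected action of a randomly drawn agent is
\[
g_\mu(x)=\E[\xi_\mu\psi_\sigma(\xi\cdot x)],\qquad \psi_\sigma(\omega)=\E\sgn(\beta+\omega).
\]
It preserves the order of the coordinates:
\begin{equation}
g_\mu(x)-g_\nu(x)\ge4^{-P}\psi_\sigma(x_\mu-x_\nu)\quad\text{if }x_\mu\ge x_\nu. \label{order}
\end{equation}
To see this, let $\xi'$ be $\xi$ with entries $\mu$ and $\nu$ exchanged. The left side equals $\frac12\E[(\xi_\mu-\xi_\nu)(\psi_\sigma(\xi\cdot x)-\psi_\sigma(\xi'\cdot x))]$. Every term is nonnegative, and the term with $\xi_\mu=1$, $\xi_\nu=-1$ and all other entries zero gives the bound.

A run is {\em stationary} if the frequencies $\pi(u)=\lim n(u)/t$ exist as the number of turns $t$ grows. The long-time winning frequencies of the best agent and of the population are $w_{\max}$ and $\langle w\rangle$. ``With high probability'' means that the failure probability is exponentially small in $N$, with the other parameters fixed.

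\section{Results: One law and a staircase of plateaux}

Write $\omega_+=\max(\omega,0)$. For $r\ge1$ define
\begin{equation}
\pi_r(u)=\frac{(r-\zeta(u))_+}{Z(r)},\qquad Z(r)=\sum_{k=0}^{m+1}\binom{m+1}{k}(r-k)_+ . \label{law}
\end{equation}
The corresponding frequency of the outcome 1 is
\begin{equation}
W(r)=\frac1{Z(r)}\sum_{k=0}^{m}\binom mk(r-k)_+ . \label{W}
\end{equation}
Let $\pi_\infty$ be uniform, with $W(\infty)=\frac12$ and $Z(\infty)=\infty$. Under $\pi_r$, the vector $x$ grows at the rate $v^r/Z(r)$, where
\[
v^r_\mu=\min\{1,(r-\zeta(\mu))_+\}.
\]
The function $W$ is strictly decreasing. Indeed, $1-W$ is the mean of $\zeta/(m+1)$, and $\pi_{r'}/\pi_r$ increases with $\zeta$ when $r'>r$.

\medskip\noindent{\bf Result 1.} {\em Fix $m$. With high probability over the strategies, the following holds for all $\lambda$, all initial VPs and histories, and all coin tosses. Every stationary run has $\pi=\pi_r$ and $w_{\max}=W(r)$ for some $1\le r\le\infty$.}\medskip

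Equation~(\ref{old}) is the case $r=n/(n-1)$. Equation~(\ref{law}) also reproduces all seven sets of outcome statistics tabulated in Ref.~\cite{Chan05}. For example, $m=3$ and $r=5/2$ give weights $5:3:1$ to arrows with zero, one and two zeros, and $W=17/23$.

To locate the states, let $A_j$ and $B_j$ be the sets of histories with $\zeta<j$ and $\zeta=j$. Their sizes are $K_j=\sum_{k<j}\binom mk$ and $D_j=\binom mj$. Let $S$ and $S'$ be the sums of $\xi_\mu$ over $A_j$ and $B_j$. Thus $\Pr(S=k)=4^{-K_j}\binom{2K_j}{K_j+k}$, and likewise for $S'$ with $D_j$. For $1\le j\le m$ and $0\le\phi\le1$ put
\begin{align}
G(j+\phi)&=K_j^{-1}\E[S\sgn(S+\phi S')]\nonumber\\
&=\frac2{K_j}\sum_{k\ge1}k\Pr(S=k)\Big[\Pr(\phi|S'|<k)+\tfrac12\Pr(\phi|S'|=k)\Big]. \label{G}
\end{align}
By symmetry $G(r)=\E[\xi_{1^m}\sgn(\xi\cdot v^r)]$, where $1^m=11\ldots1$. This form defines $G$ for all $r\ge1$. At integers, $G(j)=c(K_j)$, where
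\[
c(K)=K^{-1}\E|\xi_1+\dots+\xi_K|=4^{-K}\binom{2K}{K}.
\]
By Eq.~(\ref{G}), $G$ is a nonincreasing step function. It jumps exactly on the set of shifted Farey fractions
\[
\mathcal R=\{\,j+p/q:\ 1\le j\le m,\ \ 1\le p\le K_j,\ \ p\le q\le D_j\,\}.
\]
Using one-sided limits, set $I_r=(G(r+),G(r-))$ for $r\in\mathcal R$. Set also $I_1=(\frac12,1]$ and $I_\infty=[0,c(P))$. These disjoint intervals cover $[0,1]$ apart from finitely many critical values.

\medskip\noindent{\bf Result 2.} {\em Fix $m$, $r\in\mathcal R\cup\{1,\infty\}$ and $\lambda\in I_r$. For every sufficiently large $\sigma$, with high probability, the outcomes from every initial history are eventually periodic with frequencies $\pi_r$. Moreover,}
\begin{equation}
w_{\max}=W(r),\qquad \langle w\rangle=\frac12+\frac{\E|\xi\cdot v^r|}{2Z(r)}+O(1/\sigma). \label{rates}
\end{equation}

The value of $w_{\max}$ is exact at finite $N$ and $\sigma$, despite the random allocation of strategies. Table~\ref{tab} evaluates the formulas for $m=3$. The data of Ref.~\cite{Chan05} have $\sigma=0$ and so lie outside the hypothesis of Result 2. Even so, each reported transition is within five agents of a predicted one. The staircase also contains three narrow plateaux not reported there: $5/8$, $29/40$ and $22/29$.

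\begin{table}[htb]
\begin{tabular}{|c|c|c|c|c|}
\hline
$r$ & $w_{\max}$ & Lower end of $I_r$ & Range of $L$ & Ref.~\cite{Chan05}\\
\hline\hline
$\infty$ & $1/2$ & $0$ & 500.5--598.8 & 510--600\\
$4$ & $5/8$ & $6435/32768$ & 598.8--605.3 & \\
$3$ & $12/17$ & $429/2048$ & 605.3--623.7 & 600--620\\
$8/3$ & $29/40$ & $63/256$ & 623.7--625.4 & \\
$5/2$ & $17/23$ & $511/2048$ & 625.4--635.6 & 620--640\\
$7/3$ & $22/29$ & $553/2048$ & 635.6--637.4 & \\
$2$ & $5/6$ & $35/128$ & 637.4--696.0 & 640--695\\
$3/2$ & $6/7$ & $25/64$ & 696.0--742.9 & 695--745\\
$4/3$ & $7/8$ & $31/64$ & 742.9--750.8 & 745--755\\
$1$ & $1$ & $1/2$ & 750.8--1001 & 755--1000\\
\hline
\end{tabular}
\caption{The staircase for $m=3$, with $L=N(1+\lambda)/2$ evaluated at $N=1001$. The last column quotes the approximate published ranges.}
\label{tab}
\end{table}

The number of intermediate plateaux grows exponentially with the memory:
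\[
|\mathcal R|\sim\frac3{\pi^2}\binom{2m}{m}\qquad(m\to\infty).
\]
For $j\ge0.4m$ and large $m$, we have $K_j\ge D_{j-1}+D_{j-2}\ge D_j$. Level $j$ then contributes all Farey fractions of order $D_j$ in $(0,1]$, and these number $3D_j^2/\pi^2+O(D_j\log2D_j)$. Smaller $j$ contribute at most $D_j^2$ each, a negligible part of $\sum_jD_j^2=\binom{2m}{m}$.

The first transition is at $\lambda=c(P)\sim(\pi P)^{-1/2}$. This agrees with the limiting bias $1/\sqrt\pi$ found in the random-history model of Ref.~\cite{CMO}.

The staircase also constrains the model without initial preferences. Below, ``infinite population'' means that $\hat g$ is replaced by $g_\mu(x)$.

\medskip\noindent{\bf Result 3.} {\em Let $\sigma=0$.

(a) Fix $\rho\in\mathcal R$ and $\lambda\in I_\rho$. With high probability over the strategies, and almost surely over the tosses, a stationary run has $r\ge\rho$ and hence $w_{\max}\le W(\rho)$. If $r$ is finite, then also $G(r)>\lambda/2$.

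(b) Let $r\in\{2,\dots,m+1\}$ and $c(K_r)\le\lambda<c(K_r-1)$. An infinite population started at $1^m$ repeats a cycle of length $Z(r)$ with frequencies $\pi_r$.

(c) For $m=2$ and $163/256\le L/N<21/32$, an infinite population has $w_{\max}=2/3$ if started at $11$, and $w_{\max}=1/2$ if started at $00$.}\medskip

Part (b) realizes every $\zeta_{\max}$ from 1 to $m$, down to the lower edge of the corresponding plateau. Part (c) shows that the dependence of the transition points on the initial history, noticed in Ref.~\cite{Chan05}, survives as $N\to\infty$. Thus Result 2 cannot simply be carried over to $\sigma=0$.

\section{Why these fractions? Flows in the history space}

\subsection{Balanced flows}

A flow is a nonnegative weight on the arrows. It is balanced if inflow equals outflow at every node. The counts of a run are balanced to within 1, and its limiting frequencies are exactly balanced. For $\theta>0$ and $R\ge0$, the flow
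\begin{equation}
f(u)=(R-\theta\zeta(u))_+ \label{f}
\end{equation}
is balanced, because $\zeta(b\mu)=\zeta(\mu b)$ for each bit $b$. It also satisfies $f(\mu0)=(f(\mu1)-\theta)_+$.

\medskip\noindent{\bf Lemma 1.} {\em Let a flow $n$ be balanced to within $\epsilon\ge0$. Suppose that $n\le f+\epsilon$, that $n(\mu1)-n(\mu0)\le\theta$ for all $\mu$, and that $n(1^m0)=f(1^m0)$. Then $n=f+O(\epsilon)$ on all arrows except possibly the loop $1^{m+1}$. The constant depends only on $m$.}\medskip

{\em Proof.} Call an arrow tight if $f-n=O(\epsilon)$ on it. Balance at $1^m$ makes $01^m$ tight. If $\mu1$ is tight, then $n(\mu0)\ge(n(\mu1)-\theta)_+=f(\mu0)-O(\epsilon)$, so $\mu0$ is tight. Balance and $f-n\ge-\epsilon$ then make both arrows entering $\mu$ tight. Every node leads to $1^m$ through outcomes 1, so induction backwards along these paths reaches every node. \hfill$\square$

\medskip\noindent{\bf Lemma 2.} {\em A nonzero balanced flow with $n(\mu0)=(n(\mu1)-\theta)_+$ for all $\mu$ has the form (\ref{f}).}\medskip

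{\em Proof.} Take the least $R$ with $n\le f$. Some arrow $\mu b$ has $n=f>0$. By the hypothesis, $n=f$ on both arrows leaving $\mu$. By balance, the same holds on both arrows entering it. In particular $n(1\mu)=f(1\mu)\ge f(\mu b)>0$. Repeating this step leads to the node $1^m$, so $n=f$ on both arrows leaving $1^m$. Now apply Lemma 1 with $\epsilon=0$. \hfill$\square$

\subsection{Outcome statistics of a stationary run}
\label{stat}

We now prove Result 1. Fix $0<\epsilon<4^{-P}/2$. By Hoeffding's inequality, with high probability the empirical distribution of the $4^P$ pairs $(a,a')$ is within $\ell^1$ distance $\epsilon$ of uniform. In particular, every pair is held by some agent.

In a stationary run, $x/t$ tends to the vector $v$ with $v_\mu=\pi(\mu1)-\pi(\mu0)$. An agent with $\xi\cdot v\ne0$ eventually stops switching. Whatever the other agents do, every late turn at $\mu$ has $g^-_\mu-\epsilon\le\hat g\le g^+_\mu+\epsilon$, where
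\[
g^\pm_\mu=\E[\xi_\mu\sgn(\xi\cdot v)]\pm\Pr(\xi\cdot v=0,\ \xi_\mu\ne0).
\]
The variable $Y=\xi\cdot v-\xi_\mu v_\mu$ is symmetric, so for $v_\mu\ge0$
\begin{equation}
g^+_\mu=\tfrac12\Pr(|Y|\le v_\mu),\qquad\text{and}\qquad g^-_\mu=\tfrac12\Pr(|Y|<v_\mu)\ \text{ if }v_\mu>0. \label{pm}
\end{equation}
If $v_\mu<0$, then similarly $g^+_\mu=-\frac12\Pr(|Y|<|v_\mu|)\le-2^{-P}$. All late outcomes at $\mu$ would be 1, contradicting $v_\mu<0$. Hence $v\ge0$.

Suppose $v_\mu>v_\nu$, and let $V=\xi\cdot v-\xi_\mu v_\mu-\xi_\nu v_\nu$. Averaging Eq.~(\ref{pm}) over $\xi_\nu$ for $g^-_\mu$, and over $\xi_\mu$ for $g^+_\nu$, gives
\begin{align*}
4(g^-_\mu-g^+_\nu)&=\Pr(v_\nu<|V|<v_\mu)+\Pr(|V|<v_\mu-v_\nu)-\Pr(V=v_\mu+v_\nu)\\
&\ge\Pr(V=0)-\Pr(V=v_\mu+v_\nu)>0 .
\end{align*}
The last step is the strict Cauchy--Schwarz inequality, since $V$ is the difference of two independent copies of a finitely supported variable. Both $g^-_\mu$ and $g^+_\nu$ are multiples of $4^{-P}$, so their difference exceeds $2\epsilon$.

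Let $\theta=\max v_\mu$. If $\theta=0$, then $\pi$ is the stationary flow of the unbiased walk on histories, which is uniform. If $\theta>0$, a node with $v_\mu=\theta$ gives the outcome 1 infinitely often, so $g^-_\mu-\epsilon\le\lambda$. Every node with $v_\nu<\theta$ then has $g^+_\nu+\epsilon<\lambda$, and hence $\pi(\nu0)=0$. It follows that $\pi(\nu0)=(\pi(\nu1)-\theta)_+$ at every node. Lemma 2 gives $\pi=\pi_r$ with $r=R/\theta$, and $r\ge1$ because $\max v_\mu=\theta$.

Each time an agent wins, the larger of its two VP totals rises by one. Its success rate is therefore at most
\[
\tfrac12\big[1+\max(a\cdot v,a'\cdot v)\big]\le\tfrac12\Big[1+\sum_\mu v_\mu\Big]=W(r).
\]
An agent whose two strategies always recommend access attains this value. This proves Result 1.

\section{The states selected by the resource level}

We now prove Result 2. For $\sigma>0$ there are almost surely no ties. Apply the Dvoretzky--Kiefer--Wolfowitz inequality \cite{DKW} to the initial leads of the holders of each pair $(a,a')$. With high probability,
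\begin{equation}
|\hat g-g_\mu(x)|\le\sigma^{-2}\quad\text{for all histories $\mu$ and all }x\in\mathbb Z^P. \label{unif}
\end{equation}
We work on this event and that of Result 1, so the rest of the argument is deterministic. We first take $r\in\mathcal R$. Constants may depend on $m$ and $\lambda$.

\subsection{The mean action near the resource level}

Put $\psi=\psi_1$ and $\gamma_\mu(X)=g_\mu(\sigma X)=\E[\xi_\mu\psi(\xi\cdot X)]$. This function does not depend on $\sigma$, and its derivatives of every order are bounded.

For $0\le y\le\theta$, a {\em profile} is a vector equal to $\theta$ on $A_j$, to $y$ on $B_j$, and to zero elsewhere. At a profile, $\gamma_\mu$ has the same value for all $\mu\in A_j$, namely
\[
\Gamma_j(\theta,y)=K_j^{-1}\E[S\psi(\theta S+yS')].
\]
It increases with $\theta$, and Eq.~(\ref{cross}) below shows that it decreases with $y$. Let $2\delta_0$ be the distance from $\lambda$ to the nearer end of $I_r$. Call a profile {\em matched} if $|\Gamma_j-\lambda|\le\delta_0$.

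\medskip\noindent{\bf Lemma 3.} {\em Matched profiles equal $\theta v^r+O(1)$ as $\theta\to\infty$. There are also $\delta,h>0$ such that every $X\ge0$ within sup-distance $\delta$ of a matched profile satisfies
\begin{equation}
\sum_{\kappa\in A_j}\partial_\kappa\gamma_\mu(X)\ge h,\qquad \partial_\nu\gamma_\mu(X)\le-h\min(1,X_\nu) \label{hess}
\end{equation}
for all $\mu\in A_j$ and all $\nu\in A_j\cup B_j$ other than $\mu$.}\medskip

{\em Proof.} On matched profiles $\theta$ is bounded away from zero, since $\Gamma_j=O(\theta)$. Choose $T$ with $1-\psi(T)<\delta_0$. Every matched profile has
\begin{equation}
|k\theta-ly|\le T\quad\text{for some }1\le k\le K_j,\ 1\le l\le D_j. \label{res}
\end{equation}
Otherwise $\theta>T$, and replacing $\psi$ by $\sgn$ changes $\Gamma_j$ by less than $\delta_0$. The value obtained is $G((j+y/\theta)+)$. This is an endpoint of one of the intervals, so it lies at least $2\delta_0$ from $\lambda$, a contradiction.

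Suppose $\theta\to\infty$ with $j$ fixed and $y/\theta\to\phi$. Terms of $\Gamma_j$ with $S+\phi S'\ne0$ converge to those of Eq.~(\ref{G}). The other terms lie between $-|S|$ and $|S|$, and are nonnegative if $\phi=1$. All limit points of $\Gamma_j$ thus lie between the one-sided limits of $G$ at $j+\phi$. For matched profiles this forces $j+\phi=r$. Hence $j+k/l=r$ in Eq.~(\ref{res}) for large $\theta$, which proves the first claim.

Next consider $\partial_\nu\gamma_\mu=\E[\xi_\mu\xi_\nu\psi'(\xi\cdot X)]$ at a matched profile. Its sum over $A_j$ is $K_j^{-1}\E[S^2\psi'(\theta S+yS')]$, which is bounded away from zero by Eq.~(\ref{res}). For $\nu\in B_j$,
\begin{equation}
\partial_\nu\gamma_\mu=-\frac2{K_jD_j}\sum_{k,l\ge1}kl\Pr(S=k)\Pr(S'=l)\,\psi'(k\theta-ly)\big(1-e^{-2kl\theta y}\big). \label{cross}
\end{equation}
The term supplied by Eq.~(\ref{res}) gives the required bound.

For $\nu\in A_j$, let $\chi$ be the density of $\frac12\sum_{\kappa\ne\mu,\nu}a_\kappa X_\kappa$ plus an independent centred Gaussian of variance $\frac12$. Averaging over $\xi_\mu$ and $\xi_\nu$ gives
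\[
\partial_\nu\gamma_\mu=\frac14\int\chi(\omega)\big[\chi(\omega+2\theta)-\chi(\omega)\big]d\omega=-\frac18\int\big[\chi(\omega)-\chi(\omega+2\theta)\big]^2d\omega .
\]
The density $\chi$ is a mixture of Gaussians, each of weight at least $2^{-P}$. To the right of the largest centre, all of them decrease. On that half-line, the rightmost Gaussian alone bounds the last integral away from zero.

Finally, $\partial_\nu\gamma_\mu$ is odd in $X_\nu$ and has bounded derivatives. The quotient $\partial_\nu\gamma_\mu/\min(1,X_\nu)$ therefore extends to a uniformly Lipschitz function on $X\ge0$. After decreasing $h$, all the bounds hold in a uniform neighbourhood. \hfill$\square$

\medskip
We shall twice use the following consequence, which comes from $\int_\omega^{\omega+d}\min(1,\omega')\,d\omega'\ge\frac12\min(d,d^2)$.

\smallskip\noindent($*$) Suppose $x/\sigma$ stays in the region of Lemma 3 while coordinates in $A_j\cup B_j$ other than $\mu$ increase. If $g_\mu$ falls by only $O(1/\sigma)$, then each coordinate of $x$ moves by $O(\sqrt\sigma)$.

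\subsection{A reference path}

Put $\tau=2^{m+2}$ and $\lambda'=\lambda-C_1/\sigma$. We choose first $C_1$, then a constant $C_2$, and then $\sigma$ sufficiently large.

For an integer $M$, order the integer pairs $(j,y)$ with $1\le j\le m$ and $0\le y\le M-\tau$ lexicographically. Each pair defines a profile with top value $M$, and consecutive profiles differ by at most $\tau$.

Let $M_0$ be the largest integer with $\Gamma_1(M_0/\sigma,0)=\frac12\psi(M_0/\sigma)\le\lambda'$. It is of order $\sigma$. Assign the pair $(1,0)$ to $M_0$. To each $M>M_0$, assign the first pair, not earlier than that of $M-1$, for which $\Gamma_j(M/\sigma,y/\sigma)\le\lambda'$. Such a pair exists, since the last pair has $\Gamma_m\le c(P)+O(1/\sigma)$.

Call the assigned profile $z^M$. Then
\begin{equation}
\lambda'-O(1/\sigma)\le g_{1^m}(z^M)\le\lambda',\qquad z^M-z^{M-1}=O(\sqrt\sigma). \label{ref}
\end{equation}
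The lower bound holds at $M_0$ by maximality. It persists when the pair is unchanged, since $\Gamma_j$ increases with $M$. When the pair changes, it follows because the immediately preceding pair has $\Gamma>\lambda'$. For the last estimate, first increase the top value by one. The subsequent increases of $y$ lower $\Gamma$ by $O(1/\sigma)$ in total, so ($*$) applies at each level passed.

\subsection{The system follows the reference path}

The {\em ceiling} $M$ is the largest value that any $x_\mu$ has reached. A {\em raise} is a turn that increases it. Stage $M$ consists of the turns between the raise to $M$ and the next raise.

As long as only the outcome 1 has occurred and $x_{1^m}\le M_0$, we have $\hat g\le\lambda'+O(1/\sigma)$, with a constant independent of $C_1$. For large $C_1$ this is below $\lambda$. The game therefore opens with a run of 1's that includes the raise to $M_0+1$. This opening run visits each node other than $1^m$ at most once.

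For stage $M>M_0$, let $(j,y)$ be the assigned pair, and write $z=z^M$, $A=A_j$ and $B=B_j$. Let $f$ be the flow (\ref{f}) with $\theta=M$ and $R=jM+y$, so that $f(\nu1)-f(\nu0)=z_\nu$. For a node beginning with exactly $i$ ones, define the allowance $\eta(\nu)=\eta_i=\tau-2^{i+2}$. We prove three statements by induction on time.

\begin{enumerate}
\item[(i)] The vector $x'$ just before the raise to $M$ is nonnegative and lies within $C_2\sqrt\sigma$ of $z^{M-1}$.
\item[(ii)] In stage $M$, the outcome 0 occurs only at nodes with $x_\nu\ge M-1$.
\item[(iii)] In stage $M$, $n(\nu b)\le f(\nu b)+\eta(\nu)$ whenever $\zeta(\nu b)\le j$. No arrow with more than $j$ zeros has been used since the opening run.
\end{enumerate}

Statements (i) and (iii) hold at the start of stage $M_0+1$. Statement (iii) implies $x\le y+\tau-4\le M-4$ on $B$. It also implies that coordinates outside $A\cup B$ stay fixed at 0 or 1. Thus $x\le z+\tau$, and raises occur only in $A$. On passing to the next stage, no value of $f$ decreases, and $f(\nu1)$ increases by at least one for $\nu\in A$. Arrows newly covered by (iii) have count at most $1\le\eta$. So (iii) survives each raise.

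Put $\underline x=\min(x',M-2)$, coordinatewise. While (ii) holds we have $x\ge\underline x$. Together with (i), (iii) and Eq.~(\ref{ref}), this gives
\begin{equation}
x=z+O(\sqrt\sigma). \label{track}
\end{equation}
The same estimate holds for $x'$ and $\underline x$. After division by $\sigma$, all these vectors lie in the region of Lemma 3.

\smallskip{\em Proof of (ii) for the next turn.} Let $\mu\in A$ be the node of the raise to $M$, so that $x'_\mu=M-1$ and $g_\mu(x')\le\lambda+\sigma^{-2}$. To obtain $\underline x$ from $x'$, we lower by one a set of coordinates in $A$ that includes $\mu$. The two bounds in Eq.~(\ref{hess}) give
\[
g_\mu(\underline x)\le\lambda+\sigma^{-2}-h/\sigma .
\]
Let the current node $\nu$ have $x_\nu\le M-2$.

If $x_\nu\ge M-\sigma^{2/3}$, exchange coordinates $\mu$ and $\nu$ of $x$ to obtain $\tilde x$. This vector is still in the region of Lemma 3. We have $\tilde x_\mu\le\underline x_\mu$, while $\tilde x\ge\underline x$ in all other coordinates, with equality outside $A\cup B$. Since $\partial_\mu\gamma_\mu\ge0$, Eq.~(\ref{hess}) gives $g_\nu(x)=g_\mu(\tilde x)\le g_\mu(\underline x)$.

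If $x_\nu<M-\sigma^{2/3}$, then Eq.~(\ref{order}) puts $g_\nu(x)$ below $g_\mu(x)$ by at least a constant times $\sigma^{-1/3}$. By Eqs.~(\ref{ref}) and (\ref{track}), $g_\mu(x)=\lambda+O(\sigma^{-1/2})$.

In both cases Eq.~(\ref{unif}) gives $\hat g<\lambda$, so the outcome is 1.

\smallskip{\em Proof of (iii) for the next turn.} By (ii), zeros occur only in $A$. The path therefore stays in $A\cup B$ and uses only arrows with $\zeta\le j$.

Consider a turn at $\nu\ne1^m$, with $i$ leading ones. The arrows $0\nu$ and $1\nu$ come from nodes with $0$ and $i+1$ leading ones, and $\eta_0+\eta_{i+1}=2\eta_i-4$. Allow one extra visit for the opening run. If $\nu\in A$, the counts after the turn satisfy
\[
n(\nu0)+n(\nu1)\le f(\nu0)+f(\nu1)+2\eta_i-3 .
\]
An outcome 1 within the stage leaves $x_\nu\le M$, and an outcome 0 leaves $x_\nu\ge M-2$. Since $f(\nu1)-f(\nu0)=M$, the count just increased obeys (iii) in either case. If $\nu\in B$, only $1\nu$ is available for entry, so $n(\nu1)\le1+y+\eta_{i+1}\le y+\eta_i$.

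At $1^m$ the allowance is zero. The bound for the loop follows from $n(1^{m+1})\le n(1^m0)+M$. An outcome 0 could violate (iii) only if $n(1^m0)=f(1^m0)$ already and $x_{1^m}\ge M-1$. In that case Lemma 1, with $\epsilon=\tau$, gives $x=z+O(1)$. Hence $\hat g\le\lambda'+O(1/\sigma)$, with a constant depending only on $m$. For large $C_1$ this is below $\lambda$, and the outcome is 1.

\smallskip{\em Proof of (i) for the next stage.} By (iii), the stage is finite. Just before the next raise, the current node $\mu$ has $x_\mu=M=z_\mu$ and $g_\mu(x)\le\lambda+\sigma^{-2}$. The vector $\check x=\min(x,z)$ is within $\tau$ of $x$, so
\[
g_\mu(\check x)-g_\mu(z)\le(C_1+O(1))/\sigma .
\]
Apply ($*$) to the segment from $\check x$ to $z$. It gives $x=z+O(\sqrt\sigma)$ with a constant independent of $C_2$. Taking $C_2$ larger than this constant closes the induction.

\subsection{Periodicity and success rates}

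Now keep $\sigma$ fixed. Every stage ends, so $M\to\infty$. By Eq.~(\ref{track}) and Lemma 3, $x-Mv^r$ stays bounded. Choose a positive integer $q$ with $qv^r$ integral. Then $x$ takes finitely many values modulo $qv^r$.

An agent with $\xi\cdot v^r\ne0$ eventually stops switching. The lead of any other agent depends only on $x$ modulo $qv^r$. The late dynamics is thus a deterministic map on a finite set, and the outcomes are eventually periodic. Result 1 gives frequencies $\pi_{r'}$ with $v^{r'}=v^r$. The arrow $0^{m+1}$ is never used, so $r'\le m+1$, and therefore $r'=r$.

Two intervals remain. If $\lambda>\frac12$, every outcome is 1, because $g_\mu\le\frac12$. Suppose $\lambda<c(P)$. At a node with $x_\mu=-1$, symmetry gives $g_\mu\le-2^{-P}\psi(1/\sigma)<-\sigma^{-2}$, so $x\ge-1$ at all times. At a raise, Eq.~(\ref{order}) gives $g_\nu\le\lambda+\sigma^{-2}$ for every $\nu$. Hence
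\[
(\lambda+\sigma^{-2})\sum_\nu x_\nu+O(1)\ \ge\ g\cdot x\ \ge\ \E|\xi\cdot x|-O(\sigma)\ \ge\ c(P)\sum_\nu x_\nu-O(\sigma).
\]
The last step is Jensen's inequality, applied to the average over permutations of the coordinates. For large $\sigma$ this bounds the ceiling, so $x$ is bounded. The run is eventually periodic with $v=0$, that is, $r=\infty$.

Finally, the fraction of winners in a turn is $(1\pm\hat g)/2$, where $\pm1$ is the change in $x_\mu$. The function $F(x)=\E|\beta+\xi\cdot x|$ has gradient $g$ and second derivatives $O(1/\sigma)$. Thus $\pm\hat g$ equals the change in $F$ up to $O(1/\sigma)$. Summing over turns, and using $F(x)/t\to\E|\xi\cdot v^r|/Z(r)$, gives Eq.~(\ref{rates}). This proves Result 2.

\section{B-A-R without initial preferences}

We now set $\sigma=0$ and prove Result 3.

\smallskip{\em Part (a).} Put $\Delta=G(\rho-)-\lambda>0$, and require also $\epsilon<\Delta/2$ in Sec.~\ref{stat}. Suppose a stationary run has $r=j+\phi<\rho$, with $0\le\phi<1$. Raises then have density $1/Z(r)\ge1/Z(m+1)$.

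At a raise, the current node $\mu$ has the largest coordinate. By Eq.~(\ref{order}), $g_\mu$ is at least the average of $g$ over $A_j$. At late times this gives
\[
g_\mu(x)\ge K_j^{-1}\E[S\sgn(\xi\cdot x)]\ge G(r+)\ge\lambda+\Delta .
\]
Here $\sgn(\xi\cdot x)=\sgn(S+\phi S')$ unless $S+\phi S'=0$. Giving those remaining terms their least value $-|S|$ produces $G(r+)$.

A late raise therefore requires the tosses to lower $\hat g$ by $\Delta/2$ from its conditional mean. By Hoeffding's inequality, this has conditional probability at most $e^{-N\Delta^2/8}$ in each turn. By the strong law for bounded martingale differences, such turns almost surely have upper density at most $e^{-N\Delta^2/8}$. For large $N$ this is a contradiction, so $r\ge\rho$.

If $r$ is finite, the outcome 0 recurs at $1^m$, since $r>1$. Thus $\lambda<g^+_{1^m}+\epsilon=2G(r)-g^-_{1^m}+\epsilon$. Equation~(\ref{pm}) gives $g^-_{1^m}\ge2^{-P}>\epsilon$, so $\lambda<2G(r)$.

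\smallskip{\em Part (b).} Put $A=A_r$ and $K=K_r$, and write $S_U=\sum_{\mu\in U}\xi_\mu$. Suppose the system is at $1^m$ with $x=M$ on $A$ and $x=0$ elsewhere. This holds initially with $M=0$.

Consider the subsequent turns while $x\in\{M,M+1\}$ on $A$, and the set $U$ of nodes at $M+1$ is not all of $A$. The average of $g$ over $A$ is at most $K^{-1}\E|S_A|=c(K)\le\lambda$. By Eq.~(\ref{order}), nodes at $M$ give the outcome 1. For $\mu\in U$, the monotonicity seen in Eq.~(\ref{G}) gives
\[
g_\mu=\frac1{|U|}\E\Big[S_U\sgn\Big(S_U+\frac M{M+1}S_{A\setminus U}\Big)\Big]\ge c(K)+\frac1{|U|}\E\big[|S_U|;\,S_A=0\big].
\]
The right side is the limit as $M\to\infty$. By exchangeability and Jensen's inequality it is smallest for $|U|=K-1$, where it equals $c(K-1)>\lambda$. Nodes at $M+1$ thus give the outcome 0. Until $U=A$, each node in $A$ alternates $1,0,1,0,\dots$

Count arrows from the start of this cycle, and put $f=(r-\zeta)_+$. Suppose a turn at $\nu$ would be the first to violate $n\le f$. By alternation, both exits of $\nu$ already have $n=f$. A current node other than $1^m$ has been entered once more than it has been left, which is incompatible with $n\le f$. So $\nu=1^m$, and Lemma 1 gives $n=f$, whence $U=A$. The path therefore stays in $A$ and reaches $U=A$ with $n\le f$.

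At that moment $d=f-n\ge0$ satisfies $d(\mu0)=d(\mu1)$ at every node. Its outflow is at least its inflow at every node other than $1^m$. If $d\ne0$, following outcomes 0 leads to $d(0^{m+1})>0$, although $f(0^{m+1})=0$. Hence $n=f$. After $Z(r)$ turns the system is back at $1^m$ with $M$ increased by one, and the cycle repeats.

\smallskip{\em Part (c).} The stated range is $c(4)\le\lambda<c(3)$. From the history $11$, part (b) gives $W(3)=2/3$. Now start from $00$. When $x$ consists of $k$ ones and otherwise zeros, $g_\mu$ equals $c(k)$ at a one and vanishes at a zero. The first eight outcomes are therefore $11101000$, and $k$ never exceeds 3. After them, $x=0$ and the history is $00$ again. Hence $w_{\max}=1/2$.

\section{Summary}

Every stationary state of a large B-A-R population with two strategies per agent obeys the linear law (\ref{law}). This explains why histories group by their number of zeros, and why $w_{\max}$ equals the frequency of the outcome 1. With widely spread initial preferences, the system reaches such a state from every initial history. Equation~(\ref{G}) then gives all the transition points, and the $m$ fractions of Eq.~(\ref{old}) form the top of a staircase with about $(3/\pi^2)\binom{2m}{m}$ steps.

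Our results concern large $N$ at fixed $m$, and we have not optimized the required sizes of $N$ and $\sigma$. For $\sigma=0$ we have not shown that every run is stationary, nor located every transition. Result 3(c) shows that, in an infinite population, any complete answer must involve the initial history.

\end{document}
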